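\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DMeg}{\mathbf{DM}^{\mathrm{eff}}_{\mathrm{gm}}(k)_{\Q}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coSym}{\operatorname{coSym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\End}{\operatorname{End}}
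\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vp}{\varphi}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cl}[1]{\langle #1\rangle}
\begin{document}

\title[The motive of a commutative algebraic group via Jacobians]{The motive of a commutative algebraic group via generalized Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ancona, Enright-Ward and Huber that the rational motive of a semiabelian variety is the sum of the symmetric powers of its $1$-motive. For the generalized Jacobian of an affine curve this comes from Riemann--Roch. The general case follows by descent.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article gives a short proof of the K\"unneth decomposition of the motive of a commutative algebraic group, a theorem of Ancona, Enright-Ward and Huber \cite{AEH}.

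The method can already be seen for the multiplicative group. An unordered $n$-tuple of points of $\Gm$ consists of the roots of a monic polynomial with non-zero constant term. So the $n$-th symmetric power of $\Gm$ is $\A^{n-1}\times\Gm$, which has the same motive as $\Gm$. Writing $M(\Gm)=\one\oplus N$, we find
\[ M(\Gm)\cong\Sym^n(\one\oplus N)=\bigoplus_{i=0}^n\Sym^iN \]
for every $n\geq1$. This is the decomposition we want, and comparing different values of $n$ shows that the high symmetric powers of $N$ vanish. We will run the same argument with an arbitrary affine curve, and deduce the following.

\begin{introtheorem}[{\cite[Theorem 1]{AEH}}]\label{thmK}
A connected commutative algebraic group $G$ over a field $k$ has a decomposition
\[ M(G)\cong\bigoplus_{n\geq0}M_n(G) \]
in $\DMeg$, natural in $G$, with the following properties.
\begin{enumerate}
\item $M_n(G)=\Sym^nM_1(G)$, and this motive is zero for large $n$.
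\item The decomposition is an isomorphism of Hopf algebras from $M(G)$ to the symmetric coalgebra $\coSym(M_1(G))$.
\item Every mixed Weil cohomology $H^*$ sends $M_n(G)$ to $H^n(G)$.
\end{enumerate}
\end{introtheorem}

We use the conventions of \cite{AEH} on Weil cohomologies and imperfect fields; they are recalled in Section \ref{sec:cons}. The essential case is that of a semiabelian variety. There $M_1(G)$ is the sheaf $\Mor(-,G)\otimes\Q$, and the identity of $G$ defines a map $\alpha_G:M(G)\to M_1(G)$. Its cup powers are maps $\vp_G^n:M(G)\to\Sym^nM_1(G)$. The Main Theorem reads as follows.

\begin{introtheorem}[{\cite[Theorems 2 and 3.1.4]{AEH}}]\label{thmMain}
Let $G$ be an extension of a $g$-dimensional abelian variety by an $r$-dimensional torus, over a perfect field. Then $\Sym^nM_1(G)$ is non-zero exactly for $n\leq 2g+r$, and
\[ \vp_G=(\vp_G^n)_n:M(G)\longrightarrow\bigoplus_{n=0}^{2g+r}\Sym^nM_1(G) \]
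is an isomorphism.
\end{introtheorem}

The proof in \cite{AEH} takes the abelian case from Deninger--Murre \cite{DeMu} and K\"unnemann \cite{Ku}, and so rests on the Fourier transform. It then adds one copy of $\Gm$ at a time, matching a Gysin triangle with a triangle built from a filtration on symmetric powers. This produces an isomorphism which is not known to be $\vp_G$. To reach $\vp_G$ itself, the authors pass to $\ell$-adic cohomology and apply the conservativity theorem of Andr\'e and Kahn \cite{AK} for Kimura finite objects. We know of no other proof. In particular, the version over a base \cite{AHP} is obtained by reduction to \cite{AEH}.

\medskip

Our proof that $\vp_G$ is an isomorphism has three steps.
\begin{enumerate}
\item The high symmetric powers of a smooth affine curve are affine bundles over its generalized Jacobian $J$. In the resulting decomposition of $M(J)$, the map $\vp_J$ is triangular by the multinomial formula.
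\item The statement passes from $G$ to $G/T$ for a subtorus $T$, because the source and the target of $\vp_{G/T}$ can both be computed from the \v{C}ech nerve $G\times T^\bullet$.
\item Up to isogeny, every semiabelian variety is a direct factor of the quotient of a product of generalized Jacobians by a torus.
\end{enumerate}
A trace computation then gives the exact bound $2g+r$.

Abelian varieties need no separate treatment, so their decomposition is reproved along the way. We do not use the Fourier transform, any nilpotence theorem or conservativity of realizations, the full faithfulness of $M_1$, or the exactness of the tensor product of sheaves with transfers. There are no Chern classes to compare and no filtrations to construct. In exchange, step (2) takes the homotopy colimit of a simplicial motive. As in \cite{AEH}, we quote the computation of the motive of a curve due to Suslin and Voevodsky.

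The geometry in step (1) is classical. Shermenev \cite{Sher} decomposed the motive of an abelian variety using the symmetric powers of a \emph{projective} curve, which are projective bundles over the Jacobian. The same bundles underlie Kimura's finiteness theorem for curves \cite{Kim} and the work of Moonen and Polishchuk \cite{MP}. The affine variant is familiar from Deligne's approach to geometric class field theory, see \cite{Gui}. It has two advantages here: no Tate twists appear, and it reaches groups with a torus part. Step (2) follows the principle of Dold and Puppe \cite{DP} that non-additive functors are computed on simplicial resolutions.

\medskip

Section \ref{sec:not} lists what we use about motives. Section \ref{sec:phi} defines $\vp_G$ and treats products and isogenies. Step (1) is carried out in Section \ref{sec:jac}, and the rest of the proof of Theorem \ref{thmMain} in Section \ref{sec:proof}. Theorem \ref{thmK} is deduced in Section \ref{sec:cons}.

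\section{Notations and Conventions}\label{sec:not}

The base field $k$ is perfect unless we say otherwise, and $\bar k$ is an algebraic closure.

\subsection{Motives}
Let $\DM$ be the $\A^1$-localization of the unbounded derived category of \'etale sheaves of $\Q$-vector spaces with transfers on smooth $k$-varieties. It contains Voevodsky's category of bounded above motivic complexes and the category $\DMeg$ of geometric motives as full tensor subcategories. We use the following standard facts; see \cite{Voe}, \cite[Lecture 14]{MVW} and \cite[\S11.1]{CD}.

\begin{itemize}
\item[(M1)] The motive $M(X)$ of a smooth variety is compact. The functor $M$ satisfies the K\"unneth formula, homotopy invariance and Mayer--Vietoris. In particular, a torsor under a vector bundle has the same motive as its base.
\item[(M2)] A finite surjective morphism $f:X\to Y$ of smooth connected varieties has a transpose ${}^tf:M(Y)\to M(X)$, with $M(f)\circ{}^tf=\deg f$. If $f$ is the quotient by a faithful action of a finite group $\Gamma$, then ${}^tf\circ M(f)=\sum_{\gamma\in\Gamma}M(\gamma)$.
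\item[(M3)] Base change to $\bar k$ is a conservative tensor functor. Indeed, on sheaves it is exact, commutes with the Suslin complex and does not change the \'etale stalks.
\item[(M4)] The category $\DMeg$ is a full tensor subcategory of a rigid one with $\End(\one)=\Q$; see \cite{Canc}, \cite[\S4.3]{Voe} and \cite[Appendix B]{HK}. For $\ell$ invertible in $k$, the cohomology $H^*(X_{\bar k},\Q_\ell)$ extends to a contravariant tensor functor from this rigid category to graded vector spaces with the Koszul sign rule \cite[Theorem 4.3]{Ivo}.
\end{itemize}
Fact (M4) serves only to find the number $2g+r$.

\subsection{Symmetric powers and cup products}
For a motive $V$, let $\Sym^nV$ be the image of the projector $e_n=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\sigma$ on $V^{\otimes n}$. We call $V$ \emph{odd of dimension $d$} if $\Sym^dV\neq0$ and $\Sym^{d+1}V=0$. Then $\Sym^nV\neq0$ exactly for $n\leq d$.

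The projections $V^{\otimes n}\to\Sym^nV$ make $\Sym^*V$ a commutative graded algebra. We write $\mu$ for its multiplication. Multiplication gives isomorphisms
\begin{equation}\label{eq:sum}
\bigoplus_{i+j=n}\Sym^iV\otimes\Sym^jW\xrightarrow{\ \sim\ }\Sym^n(V\oplus W).
\end{equation}
For a smooth variety $X$, the group
\[ R(X,V)=\bigoplus_{n\geq0}\Hom(M(X),\Sym^nV) \]
is a commutative ring under the \emph{cup product} $xy=\mu\circ(x\otimes y)\circ M(\Delta_X)$. Its unit is the structure map $M(X)\to\one$. This ring is contravariant in $X$ and covariant in $V$. On a product $X_1\times X_2$ we have $p_1^*x\cdot p_2^*y=\mu\circ(x\otimes y)$.

\subsection{Simplicial motives}\label{sec:simp}
The category $\DM$ comes from a symmetric monoidal model category of complexes of sheaves \cite[\S\S5.2, 11.1]{CD}. It is therefore the homotopy category of a symmetric monoidal stable $\infty$-category with all limits and colimits, in which $\otimes$ preserves colimits in each variable. We work at this level only in the next lemma and in Proposition \ref{prop:quot}.

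We write $|V_\bullet|$ for the (homotopy) colimit of a simplicial motive. For a simplicial sheaf, it is the associated chain complex. As the coefficients are rational, $\Sym^nV$ is the object of $\mathfrak S_n$-coinvariants of $V^{\otimes n}$.

\begin{lemma}\label{lem:sift}
The natural map $|\Sym^nV_\bullet|\to\Sym^n|V_\bullet|$ is an isomorphism.
\end{lemma}
\begin{proof}
The motive $|V_\bullet|^{\otimes n}$ is the colimit of the $n$-fold simplicial object $V_\bullet\otimes\dots\otimes V_\bullet$. Such a colimit can be computed on the diagonal (Eilenberg--Zilber; see \cite[Lemma 5.5.8.4]{Lur}). Taking coinvariants commutes with colimits.
\end{proof}

\section{The morphism $\vp_G$}\label{sec:phi}

\subsection{Construction}
Let $G$ be a semiabelian variety, written additively. The sheaf $\ul G_\Q=\Mor(-,G)\otimes\Q$ is homotopy invariant and has transfers, given by adding up the values of a multivalued map; see \cite[proof of Lemma 3.2]{SS} and \cite[Lemme 3.3.1]{Org}. Let $M_1(G)$ be its image in $\DM$. The functor $M_1$ is additive. We put
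\[ M_n(G)=\Sym^nM_1(G). \]

A morphism $f:X\to G$ from a smooth variety is a section of $\ul G_\Q$. By the Yoneda lemma it defines a map of sheaves $\Cor(-,X)\otimes\Q\to\ul G_\Q$, and hence a map
\[ \cl f:M(X)\to M_1(G). \]
The class $\cl f$ is additive in $f$ and natural in $X$ and $G$.

\begin{definition}
Let $\alpha_G=\cl{\id_G}$, and let $\vp_G^n:M(G)\to M_n(G)$ be the $n$-th power of $\alpha_G$ in the ring $R(G,M_1(G))$. Explicitly, $\vp_G^n$ is the composite
\begin{equation}\label{eq:def}
M(G)\xrightarrow{M(\Delta^n)}M(G)^{\otimes n}\xrightarrow{\alpha_G^{\otimes n}}M_1(G)^{\otimes n}\longrightarrow M_n(G).
\end{equation}
\end{definition}

These are the maps of \cite[\S3.1]{AEH}. They are natural in $G$. Since pull-back is a ring homomorphism, any morphisms $f_1,\dots,f_m:X\to G$ satisfy
\begin{equation}\label{eq:multi}
\vp_G^n\circ M(f_1+\dots+f_m)=\bigl(\cl{f_1}+\dots+\cl{f_m}\bigr)^n.
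\end{equation}

\begin{definition}
We call $G$ \emph{good} if $M_n(G)=0$ for large $n$ and the map $\vp_G=(\vp_G^n)_n:M(G)\to\bigoplus_nM_n(G)$ is an isomorphism.
\end{definition}

\subsection{First reductions}

\begin{lemma}\label{lem:red}
Let $G$ and $H$ be semiabelian varieties.
\begin{enumerate}
\item If $G_{\bar k}$ is good, then $G$ is good.
\item The product $G\times H$ is good if and only if $G$ and $H$ are good.
\item If $G$ is good and $f:G\to H$ is an isogeny, then $H$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sheaf $\ul G_\Q$ and its section $\id_G$ are compatible with base change to $\bar k$, so (M3) applies.

(2) Apply \eqref{eq:multi} to $\id_{G\times H}=(p_1,0)+(0,p_2)$. By the binomial formula, the component of $\vp_{G\times H}$ in the summand $M_i(G)\otimes M_j(H)$ of \eqref{eq:sum} is $\binom{i+j}{i}\vp_G^i\otimes\vp_H^j$. So $G\times H$ is good if both factors are. Conversely, $G$ and $H$ are retracts of $G\times H$, and a retract of an isomorphism is an isomorphism.

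(3) The map $M_1(f)$ is invertible, because $f$ has an inverse up to multiplication by a non-zero integer. Hence $M_n(H)=0$ for large $n$, and
\[ \vp_H\circ M(f)=\Bigl(\bigoplus_nM_n(f)\Bigr)\circ\vp_G \]
is an isomorphism. Thus $M(f)$ has a left inverse. It has a right inverse by (M2). So $M(f)$ is invertible, and then so is $\vp_H$.
\end{proof}

\section{The case of generalized Jacobians}\label{sec:jac}

In this section $k$ is algebraically closed and $U$ is a smooth connected affine curve with a base point $u$. Let $C$ be its smooth completion, of genus $g_C$, and let $D=C\smallsetminus U$ be the reduced boundary.

\subsection{The motive of an affine curve}
For a $k$-scheme $X$, consider pairs $(L,t)$ of a line bundle $L$ on $C\times X$ and a nowhere vanishing section $t$ of $L|_{D\times X}$. As $D$ is not empty, such a pair has no non-trivial automorphism. The isomorphism classes form a group $P(X)$, and $P$ is represented by a smooth group scheme whose components $P^n$ are indexed by the degree. The \emph{generalized Jacobian} $J=P^0$ is an extension of the Jacobian of $C$ by a torus; see \cite[Chapter V]{Ser} and \cite[\S8.1]{BLR}. For $U=\Gm$ we have $J=\Gm$.

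A Cartier divisor $Z$ on $C\times X$ which avoids $D\times X$ has a class $[Z]=(\mathcal O(Z),1)$ in $P(X)$. Let $a:U\to J$ be the map $y\mapsto[y]-[u]$. We quote two classical results.

\begin{itemize}
\item[(J1)] (Rosenlicht; see \cite[Chapters III and V]{Ser}.) A morphism from $U$ to a semiabelian variety $G$ which sends $u$ to $0$ is the composite of $a$ and a homomorphism $J\to G$.
\item[(J2)] (Suslin--Voevodsky \cite[Theorem 3.1]{SV}.) For $X$ smooth and affine, the map $Z\mapsto[Z]$ makes the Suslin complex $\Cor(X\times\Delta^\bullet,U)$ a resolution of $P(X)$.
\end{itemize}

Write $M(U)=\one\oplus N$, where $\one$ is embedded by $u$ and $N$ is the kernel of the structure map.

\begin{lemma}\label{lem:curve}
The restriction $\theta:N\to M_1(J)$ of $\cl a$ is an isomorphism.
\end{lemma}
\begin{proof}
The motive $N$ is given by the sheaf of correspondences $Z$ of degree zero. The map $\theta$ sends $Z$ to the sum of the values of $a$ on $Z$. This sum is $[Z]$, as one sees at a geometric generic point of the source of $Z$. By (J2), the map $\theta$ induces a quasi-isomorphism of Suslin complexes.
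\end{proof}

\subsection{The motive of the Jacobian}
Let $\sigma_n:U^n\to J$ be the map $(y_1,\dots,y_n)\mapsto\sum_ja(y_j)$. Put $n_0=2g_C-1+\deg D$.

\begin{lemma}\label{lem:bundle}
For $n\geq n_0$, the map $\sigma_n$ induces an isomorphism
\[ \Sym^nM(U)\xrightarrow{\ \sim\ }M(J). \]
\end{lemma}
\begin{proof}
The quotient $U^{(n)}=U^n/\mathfrak S_n$ is smooth, and its motive is $\Sym^nM(U)$ by (M2). It represents relative effective divisors of degree $n$ on $C$ which avoid $D$. If we identify $J$ with $P^n$ by adding $n[u]$, then $\sigma_n$ induces the class map $U^{(n)}\to P^n$. By (M1) it is enough to show that this map is a torsor under a vector bundle.

The relative effective divisors with a given class $(L,t)$ correspond bijectively to the sections of $L$ which restrict to $t$. Indeed, such a section is non-zero on each fibre, so its zero scheme is a relative divisor. Now let $(L,t)$ be the universal pair on $C\times P^n$, and let $p$ be the projection to $P^n$. On the fibres of $p$, the bundle $L(-D)$ has degree at least $2g_C-1$, so its $H^1$ vanishes. Hence
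\[ 0\to p_*L(-D)\to p_*L\to p_*(L|_{D\times P^n})\to0 \]
is an exact sequence of vector bundles which commutes with base change. The scheme $U^{(n)}$ is the preimage of the section $t$ of the last bundle. It is therefore a torsor under the first.
\end{proof}

\begin{proposition}\label{prop:jac}
The generalized Jacobian $J$ is good.
\end{proposition}
\begin{proof}
Fix $n\geq n_0$. Lemma \ref{lem:bundle} and \eqref{eq:sum} give
\[ M(J)\cong\Sym^n(\one\oplus N)=\bigoplus_{i=0}^n\Sym^iN. \]
Here $M(\sigma_n)$ maps the summand $N^{\otimes i}\otimes\one^{\otimes(n-i)}$ of $M(U^n)$ onto $\Sym^iN$ by the canonical projection. We compute $\vp_J^m$ on this summand.

Put $x=\cl a$ and $x_j=p_j^*x$. By \eqref{eq:multi},
\[ \vp_J^m\circ M(\sigma_n)=(x_1+\dots+x_n)^m. \]
A monomial $x_1^{m_1}\cdots x_n^{m_n}$ is the map $x^{m_1}\otimes\dots\otimes x^{m_n}$ followed by multiplication. The map $x^0$ is the structure map of $U$, so it is zero on $N$ and the identity on $\one$. Thus the monomial vanishes on $N^{\otimes i}\otimes\one^{\otimes(n-i)}$ unless $m_1,\dots,m_i$ are all positive. For $m<i$ no term survives. For $m=i$ only $i!\,x_1\cdots x_i$ does. Therefore
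\[ \vp_J^m|_{\Sym^iN}=\begin{cases}0&\text{if }m<i,\\ i!\,\Sym^i(\theta)&\text{if }m=i.\end{cases} \]
By Lemma \ref{lem:curve}, the map
\[ (\vp_J^0,\dots,\vp_J^n):M(J)\longrightarrow\bigoplus_{m=0}^nM_m(J) \]
is triangular with invertible diagonal entries, so it is an isomorphism.

The same holds for $n+1$. Hence the projection from $\bigoplus_{m\leq n+1}M_m(J)$ to $\bigoplus_{m\leq n}M_m(J)$ is an isomorphism, and $M_{n+1}(J)=0$ for all $n\geq n_0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Quotients by tori}

\begin{proposition}\label{prop:quot}
Let $k$ be algebraically closed. If $G$ is good and $T\subset G$ is a subtorus, then $H=G/T$ is good.
\end{proposition}
\begin{proof}
Let $G_\bullet$ be the \v{C}ech nerve of $G\to H$. This is a simplicial semiabelian variety with terms
\[ G_p=G\times_H\dots\times_HG\cong G\times T^p. \]
The group $\Gm$ is good by Proposition \ref{prop:jac}, so every $G_p$ is good by Lemma \ref{lem:red}(2). We claim that the augmentation induces isomorphisms
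\begin{equation}\label{eq:desc}
|M(G_\bullet)|\xrightarrow{\ \sim\ }M(H),\qquad|M_n(G_\bullet)|\xrightarrow{\ \sim\ }M_n(H).
\end{equation}
The $T$-torsor $G\to H$ is Zariski locally trivial. Over an open subset of $H$ where it has a section, the augmented nerve has an extra degeneracy, so the first map becomes an isomorphism. The first claim follows by Mayer--Vietoris and induction on the size of a trivializing cover. The normalized complex of the simplicial sheaf defined by $G_\bullet$ is $\ul T_\Q\to\ul G_\Q$, which resolves $\ul H_\Q$. This is the second claim for $n=1$, and Lemma \ref{lem:sift} gives it for all $n$.

Put $\Sigma=\bigoplus_nM_n$ and $\Pi=\prod_nM_n$, and let $c:\Sigma\to\Pi$ be the canonical map. Each arrow in \eqref{eq:def} is natural in $G$ at the level of Section \ref{sec:simp}: the first comes from a natural map of varieties, the second from a natural map of sheaves, and the third is the projection to coinvariants. So the $\vp^n$ define a natural transformation $\vp:M\to\Pi$ at that level, and we get a commutative diagram
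\[\begin{CD}
|M(G_\bullet)| @>>> |\Pi(G_\bullet)| @<<< |\Sigma(G_\bullet)|\\
@VVV @VVV @VVV\\
M(H) @>{\vp_H}>> \Pi(H) @<{c}<< \Sigma(H).
\end{CD}\]
The upper arrows are isomorphisms because every $G_p$ is good. The outer vertical arrows are isomorphisms by \eqref{eq:desc}, since colimits commute with direct sums. Going around the diagram gives an isomorphism $\psi:\Sigma(H)\to M(H)$ with $\vp_H\circ\psi=c$.

In particular $\Sigma(H)$ is compact, so only finitely many $M_n(H)$ are non-zero. Then $c$ is an isomorphism, and so is $\vp_H$.
\end{proof}

\subsection{Reduction to Jacobians}

\begin{construction}\label{con:axes}
Let $G$ be a semiabelian variety, and let $t_1,\dots,t_d$ be a regular system of parameters at $0$. For each $j$, the equations $t_i=0$ for $i\neq j$ define near $0$ a smooth connected affine curve $U_j\subset G$ through $0$. The tangent lines of these curves span the tangent space of $G$.

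Suppose that $k$ is algebraically closed, and let $J_j$ be the generalized Jacobian of $(U_j,0)$. By (J1), the inclusions of the $U_j$ give a homomorphism
\[ f:J_1\times\dots\times J_d\longrightarrow G. \]
It is surjective on tangent spaces, hence smooth and surjective. The neutral component $K$ of its kernel is a semiabelian variety.
\end{construction}

\begin{proposition}\label{prop:all}
Every semiabelian variety $G$ is good.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:red}(1) we may assume that $k$ is algebraically closed. In Construction \ref{con:axes}, let $T$ be the maximal torus of $K$. The group
\[ E=(J_1\times\dots\times J_d)/T \]
is good by Proposition \ref{prop:jac}, Lemma \ref{lem:red}(2) and Proposition \ref{prop:quot}. It surjects onto $G$, and the neutral component of the kernel is the abelian variety $B=K/T$.

The map from $B$ to the abelian quotient of $E$ has finite kernel. By Poincar\'e's reducibility theorem, there is therefore a homomorphism $E\to B$ whose restriction to $B$ is an isogeny. The resulting map $E\to G\times B$ has finite kernel, and both groups have the same dimension. So it is an isogeny, and $G$ is good by parts (3) and (2) of Lemma \ref{lem:red}.
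\end{proof}

\subsection{Conclusion}
It remains to find the last non-zero symmetric power. The following lemma is well known, see \cite[\S9.1]{AK}; we include its short proof.

\begin{lemma}\label{lem:trace}
Let $V$ be a geometric motive which is odd of dimension $d$. Then the trace $\chi\in\Q$ of $\id_V$ is $-d$.
\end{lemma}
\begin{proof}
Traces exist by (M4). The coset decomposition of $\mathfrak S_{d+1}$ gives
\[ (d+1)\,e_{d+1}=\Bigl(1+\sum_{i=1}^d(i,\,d+1)\Bigr)\circ(e_d\otimes\id_V). \]
Take the partial trace over the last factor. It sends $1$ to $\chi$, and each transposition $(i,\,d+1)$ to the identity. As $e_{d+1}=0$, we get $(\chi+d)\,e_d=0$. Since $e_d\neq0$, this forces $\chi=-d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Proposition \ref{prop:all}, the motive $M_1(G)$ is odd of some dimension $d$, and $\vp_G$ identifies $M(G)$ with $\bigoplus_{n\leq d}M_n(G)$. In particular $M_1(G)$ is geometric.

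The $\ell$-adic cohomology of $G_{\bar k}$ is the exterior algebra on $H^1$, which is dual to the rational Tate module and has dimension $2g+r$ \cite[Lemmas 4.1 and 4.2]{BS}. So multiplication by $2$ on $G$ acts by $2^n$ on $H^n$. It also acts by $2^n$ on $M_n(G)$. Hence $M_1(G)$ realizes to $H^1$, and the trace of its identity is $-(2g+r)$. Lemma \ref{lem:trace} gives $d=2g+r$.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{The Hopf algebra structure}
For an odd motive $V$, the \emph{symmetric coalgebra} $\coSym(V)$ is the Hopf algebra $\bigoplus_n\Sym^nV$ with the following structure \cite[Appendix B]{AEH}. The product on $\Sym^iV\otimes\Sym^jV$ is $\binom{i+j}{i}\mu$. The coproduct is given by the inclusions $\Sym^{i+j}V\subset\Sym^iV\otimes\Sym^jV$ of summands of $V^{\otimes(i+j)}$.

\begin{proposition}\label{prop:hopf}
For a semiabelian variety $G$, the isomorphism $\vp_G:M(G)\to\coSym(M_1(G))$ respects the Hopf algebra structures.
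\end{proposition}
\begin{proof}
Formula \eqref{eq:multi} for the two projections $G\times G\to G$ says that $\vp_G$ respects products. For the zero section it says that $\vp_G$ respects units. The map $\alpha_G^{\otimes n}\circ M(\Delta^n)$ is symmetric, so it equals $\vp_G^n$ followed by the inclusion into $M_1(G)^{\otimes n}$. Compatibility with coproducts now follows from $\Delta^{i+j}=(\Delta^i\times\Delta^j)\circ\Delta$. The counit of $M(G)$ is $\vp_G^0$. Antipodes are preserved by any morphism of bialgebras.
\end{proof}

\subsection{Weil cohomology}
Let $H^*$ be a mixed Weil cohomology in the sense of \cite{CD2}. As in \cite[\S7.2]{AEH}, we include the requirement that varieties have no cohomology in negative degrees. By \cite[Theorems 1 and 3]{CD2}, the theory satisfies Poincar\'e duality and extends to a cohomological tensor functor on geometric motives. Duality and the Gysin sequence show that a smooth curve has cohomology only in degrees $0$, $1$ and $2$. An odd geometric motive has cohomology only in odd degrees, because all powers of a non-zero even class are non-zero in the symmetric algebra.

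\begin{proposition}\label{prop:weil}
For a semiabelian variety $G$, we have $H^*(M_n(G))=H^n(G)$.
\end{proposition}
\begin{proof}
By Theorem \ref{thmMain}, it is enough to show that $H^*(M_1(G))$ lies in degree $1$. Take the curves $U_j$ of Construction \ref{con:axes} over $k$. They have a rational point, so they are geometrically connected. Write $M(U_j)=\one\oplus N_j$. The classes of the inclusions $U_j\subset G$ give the second map in an exact triangle of geometric motives
\[ F\longrightarrow\bigoplus_jN_j\longrightarrow M_1(G)\longrightarrow F[1]. \]
Over $\bar k$, this map is $M_1(f)$ by Lemma \ref{lem:curve}. As $f$ is a smooth surjection, $F_{\bar k}\cong M_1(K)$. So $F$ is odd, by Theorem \ref{thmMain} and (M3).

For even $i$ we have $H^i(M_1(G))=0$. For odd $i$ we have $H^{i-1}(F)=0$, so $H^i(M_1(G))$ embeds into $\bigoplus_jH^i(U_j)$, which vanishes unless $i=1$.
\end{proof}

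\subsection{General commutative groups}
Now let $k$ be any field. As in \cite[\S1.7]{AEH}, we identify motives over $k$ with motives over its perfect closure; see \cite[Proposition 2.1.9 and Theorem 14.3.3]{CD}. The motive of a scheme is that of its reduction.

\begin{proof}[Proof of Theorem \ref{thmK}]
We may assume that $k$ is perfect and $G$ is smooth. Let $G^u$ be its largest smooth connected unipotent subgroup. By the theorem of Barsotti and Chevalley (see \cite{Con}), the quotient $G'=G/G^u$ is semiabelian. It is functorial in $G$. Over a perfect field, $G^u$ is a successive extension of copies of $\Ga$. So $G\to G'$ is a tower of $\Ga$-torsors, and $M(G)\to M(G')$ is an isomorphism of Hopf algebras by (M1). Put $M_n(G)=M_n(G')$, and apply Theorem \ref{thmMain} and Propositions \ref{prop:hopf} and \ref{prop:weil} to $G'$.
\end{proof}

\begin{remark}
The formula for disconnected groups in \cite[\S7.4]{AEH} follows too. After the same reductions, $G^0$ is semiabelian and $\ul G_\Q=\ul{G}^0_\Q$, so $\vp_G$ is defined as before. Since $G^0(\bar k)$ is divisible, every component of $G_{\bar k}$ contains a torsion point $y$. As $\cl y=0$, formula \eqref{eq:multi} shows that translation by $y$ identifies the restriction of $\vp_G$ to this component with $\vp_{G^0}$. By (M3), the map $\vp_G$ and the projection $G\to\pi_0(G)$ give an isomorphism of Hopf algebras
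\[ M(G)\cong\coSym(M_1(G))\otimes M(\pi_0(G)). \]
\end{remark}

\end{document}
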